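\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbf G}
\newcommand{\ccal}{\mathcal C}
\newcommand{\dcal}{\mathcal D}
\newcommand{\ecal}{\mathcal E}
\newcommand{\fcal}{\mathcal F}
\newcommand{\kcal}{\mathcal K}
\newcommand{\lcal}{\mathcal L}
\newcommand{\mcal}{\mathcal M}
\newcommand{\ncal}{\mathcal N}
\newcommand{\xcal}{\mathcal X}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\inst}{\mathrm{inst}}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{prob}[theo]{{\sc Problem}}
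\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\title[Small superpotentials and flux vacua]{Small superpotentials and the distribution of the cosmological constant among flux vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Denef and Douglas predicted that the cosmological constants $-3|W|^2$ of supersymmetric flux vacua with tadpole at most $L$ are uniformly distributed near zero. Douglas, Shiffman and Zelditch, whose counting theorems resolve $|W|^2$ on the scale $L$, asked how large $L$ must be for a vacuum with $|W|^2\le\la$ to exist, and how many such vacua there are. We prove the Denef--Douglas law for type IIb compactifications on every non-rigid Calabi--Yau threefold, in relatively compact regions of moduli space, down to $\la=L^{-1+\ep}$. Outside a set of moduli whose volume tends to zero, we prove it down to the scale $L^{-\kappa}$, where $\kappa=(h^{3,1}+h^{2,2})/(h^{3,1}+2)$ is computed from the Hodge numbers of the flux lattice. This gives the predicted number of vacua as a lower bound, and it also applies to fourfolds. Neither exponent can be improved in general.

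On the whole moduli space we prove a dichotomy for threefolds with $h^{2,1}\ge3$ and a large complex structure limit. The least nonzero $|W|$ is polynomially small in $L$ if the prepotential has no instanton terms, and it is at most $e^{-cL}$ otherwise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The statistical study of string vacua aims to decide whether vacua with prescribed physical properties exist. The property of greatest interest is a small cosmological constant. Bousso and Polchinski \cite{BP} proposed that quantized fluxes produce a nearly continuous range of vacuum energies, and the construction of \cite{KKLT} starts from a flux vacuum at which the superpotential $W$ is small but not zero. The usual reason for believing that such vacua are plentiful is a formula of Denef and Douglas \cite[\S3.3]{DD}, according to which $|W|^2$ is uniformly distributed near $0$. Like the earlier count in \cite{AD}, it is derived by treating the fluxes as continuous variables.

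Douglas, Shiffman and Zelditch \cite{DSZ} justified the continuous approximation for conditions that are invariant under scaling of the flux. Smallness of $W$ is not such a condition. It asks for lattice points in a thin neighborhood of a cone of codimension two, whose equations are in general transcendental. In this article we count these lattice points, and we determine how far the continuous approximation can be trusted in general.

\subsection{Background and notation}\label{BG}

Let $X$ be a projective Calabi--Yau threefold with $b_1(X)=0$ and $h=h^{2,1}(X)\ge1$. The configuration space of the \emph{type IIb model} on $X$ is the product $\ccal=\mcal\times\mcal_1$ of the moduli spaces of complex structures on $X$ and on the torus $T^2$. We fix a polarization and level structures, so that $\ccal$ is a smooth connected quasi-projective variety. A flux is a pair $F,H\in H^3(X,\Z)$, taken modulo torsion. Equivalently it is a vector $v$ in the lattice
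$$\La=H^3(X,\Z)\otimes H^1(T^2,\Z)\subset H^4(X\times T^2,\Z),$$
which carries the intersection form $Q$. Its superpotential is $\int_X(F+\tau H)\wedge\Omega_X$.

We shall use only the Hodge theory of this situation. By a \emph{Calabi--Yau variation} we mean a polarized integral variation of Hodge structure $(\La,Q)$ of weight $4$ on a smooth connected quasi-projective variety $\ccal$, with
$$V=\La\otimes\R,\qquad V_\C=V^{4,0}_z\oplus V^{3,1}_z\oplus V^{2,2}_z\oplus V^{1,3}_z\oplus V^{0,4}_z,$$
such that $\dim V^{4,0}_z=1$ and the Kodaira--Spencer map $T_z\ccal\to\operatorname{Hom}(V^{4,0}_z,V^{3,1}_z)$ is bijective for each $z$. The primitive middle cohomology of a Calabi--Yau fourfold is a second example. We write
$$m=\dim\ccal=h^{3,1},\qquad k=h^{2,2},\qquad n=\rank\La=2m+k+2,\qquad \Delta=|\det Q|,$$
and assume $m,k\ge1$. In the type IIb model, $m=h+1$, $k=2h$, $n=2b_3(X)$ and $\Delta=1$.

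A vector $v\in V$ defines locally a holomorphic section $W_v=Q(v,\cdot)$ of $\lcal=(V^{4,0})^*$. If $\Omega$ is a frame of $V^{4,0}$, then
$$|W_v|^2=e^K|Q(v,\Omega)|^2,\qquad e^{-K}=Q(\Omega,\bar\Omega).$$
The Weil--Petersson form is $\omega=\frac i2\partial\bar\partial K$, and $d\vol=\omega^m/m!$. A \emph{vacuum} is a pair $(z,v)$, with $z\in\ccal$ and $v$ integral, such that $\nabla W_v(z)=0$ for the Chern connection $\nabla$. Its \emph{tadpole} is $Q(v,v)$ and its \emph{cosmological constant} is $-3|W_v(z)|^2$. It is \emph{isolated}, resp.\ \emph{nondegenerate}, if $z$ is an isolated, resp.\ transversal, zero of $\nabla W_v$.

\subsection{The problem}

Throughout, $U\subset\ccal$ is a relatively compact set with nonempty interior whose boundary has measure zero. For $0\le\alpha<\beta$ put
\begin{equation}\label{defN}
\ncal_U(L;\alpha,\beta)=\#\{\text{isolated vacua }(z,v):\ z\in U,\ Q(v,v)\le L,\ \alpha<|W_v(z)|\le\beta\}.
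\end{equation}
We use the same notation for subsets of $U$. The following question is Problem 7.2 of \cite{DSZ}, to which we have added the requirement $W\ne0$.

\begin{prob}\label{PROB}
Given $\la>0$, for which $L$ is there a vacuum with tadpole at most $L$ and $0<|W|^2\le\la$? How many are there? On which Calabi--Yau manifolds can their existence be guaranteed?
\end{prob}

The predicted answer involves the Hessians of the superpotentials that vanish at a critical point. If $u\in V^{2,2}_z$ is real, then $W_u$ vanishes to second order at $z$. We denote its Hessian by $q_u$. In unitary frames it is a complex symmetric $m\times m$ matrix. Put
\begin{equation}\label{defc}
c_U=\frac{2^{m+1}\pi}{\sqrt\Delta}\int_U\int_{\{u\in V\cap V^{2,2}_z:\ Q(u,u)\le1\}}|\det q_u|^2\,du\,d\vol(z),
\end{equation}
where $du$ is the Euclidean measure defined by $Q$. The \emph{Denef--Douglas law} is the assertion that
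\begin{equation}\label{LAW}
\ncal_U(L;\alpha,\beta)=\big(c_U+o(1)\big)\,L^{n/2-1}\,(\beta^2-\alpha^2).
\end{equation}
If it held until the right side became of order one, the least nonzero value of $|W|^2$ would be about $L^{-(n/2-1)}$.

We say that the variation has \emph{full rank} if $\det q_u$ is not identically zero. By analyticity, $c_U$ is then positive for every $U$. A type IIb model has full rank if $h=1$, if $X$ is a quintic, or if $X$ has a large complex structure limit (see \S\ref{HESS}).

\subsection{Statement of the results}

We use two conditions on a Calabi--Yau variation.
\begin{itemize}
\item[(P)] For each $z$, the space $V\cap V^{2,2}_z$ contains a real plane whose nonzero elements $u$ satisfy $\rank q_u\ge2$.
\item[(H)] No nonzero locally constant real class is of type $(2,2)$ on an open subset of $\ccal$.
\end{itemize}
Both hold in every type IIb model, and both hold for sextic fourfolds (see \S\ref{HESS}). In the statements below, $L\to\infty$, and $\alpha,\beta$ may vary with $L$ in any way subject to the stated restrictions.

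\begin{theo}\label{MAIN}
Consider a type IIb model with $h^{2,1}\ge1$, or any Calabi--Yau variation satisfying {\rm(P)}. Let $\ep>0$. Then \eqref{LAW} holds whenever
$$\beta-\alpha\ge L^{-1/2+\ep},\qquad \beta=o(L^{1/2}).$$
\end{theo}

No neighborhood of the discriminant locus is excluded from the count. The proof gives the same formula if only nondegenerate vacua are counted, or if the value $|W|=\alpha$ is allowed.

\begin{cor}\label{COR1}
In a type IIb model of full rank, the number of isolated vacua in $U$ with tadpole at most $L$ and $0<|W|^2\le\la$ is asymptotic to $c_UL^{b_3-1}\la$ for $L^{-1+\ep}\le\la=o(L)$. The cosmological constants of the vacua in $U$ are dense in $(-\infty,0]$. If $h^{2,1}=1$, as for the mirror quintic, then $c_U=\frac{2\pi^2}3\vol(U)$.
\end{cor}

The second theorem works at finer scales. Define
\begin{equation}\label{defkappa}
\kappa=\frac{m+k}{m+2}=\frac{h^{3,1}+h^{2,2}}{h^{3,1}+2}.
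\end{equation}
In the type IIb model $\kappa=(3h+1)/(h+3)$, which is $1$ for the mirror quintic and $38/13$ for the quintic. For the sextic fourfold $\kappa=2177/428>5$.

\begin{theo}\label{MAIN2}
Consider a type IIb model with $h^{2,1}\ge1$, or any Calabi--Yau variation satisfying {\rm(H)}. Suppose that
$$(\beta-\alpha)L^{\kappa/2}\to\infty,\qquad\beta=o(L^{1/2}).$$
Then there are sets $\ecal\subset U$, depending only on $L$ and $\beta-\alpha$, such that $\vol(\ecal)\to0$ and
$$\ncal_U(L;\alpha,\beta)\ \ge\ \ncal_{U\setminus\ecal}(L;\alpha,\beta)=\big(c_U+o(1)\big)\,L^{n/2-1}(\beta^2-\alpha^2).$$
\end{theo}

\begin{cor}\label{COR2}
Assume {\rm(H)} and full rank. For each $U$ there is a constant $C$ with the following property. If $0<\la\le1$ and $L\ge C\la^{-1/\kappa}$, then $U$ contains a nondegenerate vacuum with tadpole at most $L$ and $0<|W|^2\le\la$.
\end{cor}

As statements about all variations, these results have the best possible exponents.

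\begin{theo}\label{GAP}
In each of the following cases the variation has full rank and satisfies {\rm(P)} and {\rm(H)}. The stated bound holds, with a constant $c>0$, for all vacua in $\ccal$ with tadpole at most $L$ and $W\ne0$.
\begin{enumerate}
\item[(i)] For each integer $a\ge1$ there is a Calabi--Yau variation with $\kappa=a$ and $|W|^2\ge cL^{-\kappa}$. For $a=1$ one can take the type IIb model on a smooth threefold with $h^{2,1}=1$.
\item[(ii)] In the type IIb model on the Enriques Calabi--Yau threefold, $|W|^2\ge cL^{-11}$.
\end{enumerate}
\end{theo}

Thus the exponent $1/2$ in Theorem \ref{MAIN} cannot be increased, the first hypothesis of Theorem \ref{MAIN2} cannot be weakened, and Corollary \ref{COR2} is sharp up to the value of $C$. The extrapolation of \eqref{LAW} to the last vacuum is false in these examples. It would give $|W|^2\approx L^{-a(a+2)}$ in case (i) and $|W|^2\approx L^{-23}$ in case (ii).

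\subsection{The least superpotential on the whole moduli space}\label{LCSDEF}

Much smaller values can occur near the boundary of $\ccal$. We say that $X$ has a \emph{large complex structure limit} if its periods have the following form, familiar from mirror symmetry \cite{CK}. There are local coordinates $t\in\C^h$ on $\mcal$, ranging over a region $\{\Im t_a>T_0 \text{ for all }a\}$, a frame $\Omega_X$, and a rational symplectic basis, whose $A$-periods are $1,t_a$ and whose $B$-periods are $2\fcal-\sum t_a\partial_a\fcal$ and $\partial_a\fcal$. Here
\begin{equation}\label{PREP}
\fcal=\tfrac16Y_0(t,t,t)+\text{const}+\fcal_\inst,\qquad \fcal_\inst=\sum_{d\in\Z_{\ge0}^h\setminus0}c_d\,e^{2\pi i\,d\cdot t},
\end{equation}
the series converges, and $Y_0$ is a rational symmetric trilinear form. For $y\in\R^h_{>0}$ we have $Y_0(y,y,y)\ne0$, and $Y_0(y,\cdot,\cdot)$ is nondegenerate. The usual rational quadratic and linear terms of $\fcal$ have been absorbed in the choice of basis.

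Let $\la_{\min}(L)$ be the infimum of the nonzero values of $|W|^2$ over all vacua in $\ccal$ with tadpole at most $L$.

\begin{theo}\label{DICH}
Suppose that $X$ has a large complex structure limit and $h^{2,1}\ge3$. There are positive constants $A,c,C$ such that, for all large $L$:
\begin{enumerate}
\item[(i)] if $\fcal_\inst=0$, then $cL^{-A}\le\la_{\min}(L)\le CL^{-\kappa}$;
\item[(ii)] if $\fcal_\inst\ne0$, then $\la_{\min}(L)\le e^{-cL}$.
\end{enumerate}
The upper bounds are realized by nondegenerate vacua.
\end{theo}

So the tadpole required in Problem \ref{PROB} lies between two powers of $1/\la$ in the first case, and it is $O(\log(1/\la))$ in the second.

As in \cite{DSZ}, all of these results concern large $L$, and the K\"ahler moduli are held fixed. We do not estimate the constants, and so we make no claim at the particular value of $L$ dictated by a given orientifold.

\subsection{Relation to earlier work in physics and mathematics}

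The formula \eqref{LAW} is due to Denef and Douglas. In \cite{DSZ} it is suggested that the methods used there can be adapted to the condition $|W|^2\le\la$, but the theorems of that paper concern homogeneous test functions. For fixed $\la$, our main term $L^{b_3-1}\la$ is smaller than the remainder $O(L^{b_3-2b_3/(2b_3+1)})$ in \cite[Theorem 1.4]{DSZ}. The later finiteness theorem of \cite{BGST} does not address the values of $W$. Their distribution has been studied numerically, for instance in \cite{EKS}, and vacua with $W=0$ were enumerated in examples in \cite{DGKT}. Grimm \cite{Gr} has recently conjectured that, at sufficiently high polynomial precision, small values are very sparse away from special loci. Theorem \ref{MAIN2} gives a range of precisions in which they are abundant. We know of no earlier proof of \eqref{LAW}, or of the density of the cosmological constants, for a general family, even with $\alpha$ and $\beta$ fixed.

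Demirtas, Kim, McAllister and Moritz \cite{DKMM} had the idea of making the polynomial part of $W$ vanish exactly, so that only instanton terms remain; see also \cite{BGH}. They lift a flat direction by balancing two instantons, and they find suitable fluxes by a search in examples. Theorem \ref{DICH}(ii) uses their idea with an isolated critical point, for which fluxes can be written down in general. The description of vacua by eigenvalues in the proof of Theorem \ref{GAP}(ii) is the one used for $K3\times K3$ in \cite{BHLV}.

On the mathematical side, Corollary \ref{COR1} is an analogue of the quantitative Oppenheim conjecture \cite{EMM}, with the quadratic form replaced by a critical value. Our methods come from the study of rational points near manifolds. The quantitative non-divergence theorem of Kleinbock and Margulis \cite{KM} was used to produce such points by Beresnevich \cite{Be}. The division into a generic part and a small exceptional part appears in \cite{BY}. The closest antecedent of Theorem \ref{MAIN2} is the count of close conjugate algebraic numbers in \cite{BBG}, which concerns polynomials in one real variable. Our new input is a semistability property of the Hodge decomposition, Lemma \ref{STAB}. Its proof combines Deligne's semisimplicity theorem with the submodularity argument of \cite{ABRS}.

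The proof of Theorem \ref{MAIN} rests on Huang's idea \cite{Hu} of passing repeatedly between a counting problem and its dual. This idea was extended to higher codimension and to complex hypersurfaces, under curvature conditions, in \cite{SY,Mu,Sr,HSW}. Our cone is ruled by linear spaces and is in general singular. We therefore recast the iteration as an averaging inequality for lattices, in the spirit of \cite{EMM}, and in that form it needs only Hessians of rank two.

\section{Background on Hodge structures and lattices}

\subsection{Local coordinates on the space of fluxes}

Let $B\subset\ccal$ be a small closed coordinate cube. On a neighborhood of $B$ we trivialize $\La$, fix a Euclidean norm $|v|$ on $V$ and a holomorphic frame $\Omega$, and put
$$P_v(z)=Q(v,\Omega(z)).$$
This is a holomorphic function of $z$, with gradient $P_v'$ and Hessian $P_v''$. We also choose real-analytic orthonormal frames of $\lcal$, of $T^*\ccal$ and of $V\cap V^{2,2}_z$. They give isomorphisms
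$$j_z:V\to\C\oplus\C^m\oplus\R^k=\R^n,\qquad j_zv=(w,f,u)=\big(W_v(z),\nabla W_v(z),v^{2,2}_z\big).$$
Since the covariant derivatives of a unit vector of $V^{4,0}_z$ in orthonormal directions form an orthonormal basis of $V^{3,1}_z$, the Hodge--Riemann relations give
\begin{equation}\label{HR}
Q(v,v)=2|w|^2-2|f|^2+|u|^2.
\end{equation}
In particular $j_z\La$ has covolume $2^{-m-1}\sqrt\Delta$.

For fixed $v$ we regard $w,f,u$ as functions of $z$. Then
\begin{equation}\label{DIFF}
\big|\,d|w|\,\big|\le|f|,\qquad df=q_u+O(|w|+|f|).
\end{equation}
The first inequality holds, in the Lipschitz sense, because $\nabla$ is a metric connection. The second formula holds without error term at a point where $w=f=0$, by the definition of $q_u$. The general case follows by linearity in $v$.

\subsection{Hessians and Yukawa couplings}\label{HESS}

If $\theta_i:V^{p,q}\to V^{p-1,q+1}$ are the components of the Kodaira--Spencer map, then $(q_u)_{ij}=Q(u,\theta_i\theta_j\Omega)$.

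In the type IIb model, $V^{2,2}$ is the sum of $H^{2,1}(X)\otimes H^{0,1}(T^2)$ and its conjugate. Let $x\in\C^h$ be the coordinates of the first component of a real class $u\in V^{2,2}$. In suitable unitary frames, with the $\tau$ direction first,
\begin{equation}\label{QIIB}
Q(u,u)=2|x|^2,\qquad q_u=\begin{pmatrix}0&\bar x^{\,t}\\ \bar x&Y(x)\end{pmatrix},
\end{equation}
where $Y(x)=Y(x,\cdot,\cdot)$ is the Yukawa coupling of $X$ contracted with $x$; see \cite[Lemma 6.1]{DSZ}.

\begin{lem}\label{IIB}
A type IIb model with $h\ge1$ satisfies {\rm(P)} and {\rm(H)}. It has full rank if and only if $\rank Y(x)\ge h-1$ for some $z$ and $x$. If $h=1$, then $c_U=\frac{2\pi^2}3\vol(U)$.
\end{lem}

\begin{proof}
If $x_j\ne0$, then $q_u$ has the nonzero minor $-\bar x_j^2$. As $k\ge2$, this proves (P). A class of type $(2,2)$ on an open set has $W\equiv0$ and hence zero Hessian, so (H) follows too. Next,
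$$\det q_u=-\bar x^{\,t}\operatorname{adj}(Y(x))\,\bar x.$$
This polynomial in $x$ and $\bar x$ vanishes identically if and only if the symmetric matrix $\operatorname{adj}Y(x)$ does. If $h=1$, then $|\det q_u|^2=|u|^4/4$. Its integral over the unit disc is $\pi/12$, and the prefactor in \eqref{defc} is $8\pi$.
\end{proof}

At a large complex structure limit the Yukawa coupling is a multiple of $\partial^3\fcal=Y_0+o(1)$, so the model has full rank. For hypersurfaces, the maps $\theta_i$ are given by multiplication in the Jacobian ring $\bigoplus J_d$ \cite[Chapter 6]{Vo}. The Jacobian rings of the Fermat quintic threefold and the Fermat sextic fourfold are the cohomology rings of $(\PP^3)^5$ and $(\PP^4)^6$. By the hard Lefschetz theorem there are linear forms $\ell$ for which $\ell^5:J_5\to J_{10}$, resp.\ $\ell^{12}:J_6\to J_{18}$, is bijective. A nonzero polynomial on $V^{2,2}$ cannot vanish on all real classes, so both families have full rank.

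For every smooth sextic, $m=426$ and $k=1751$. The map $u\mapsto q_u$ is injective, by Macaulay duality and the equality $J_6\cdot J_6=J_{12}$. This gives (H). It also shows that the real $u$ with $\rank q_u\le1$ form a cone of dimension at most $2m\le k-2$. A general plane meets this cone only in $0$, which gives (P).

\subsection{Geometry of numbers}

We write $\la_i(\Gamma)$ for the successive minima of a lattice $\Gamma$, and $\Gamma^*$ for the dual lattice with the dual norm.

\begin{lem}\label{GN}
Let $\Gamma$ be a lattice in a $d$-dimensional normed space, and let $D$ be the volume of the unit ball divided by the covolume of $\Gamma$. The following hold with constants depending only on $d$.
\begin{enumerate}
\item[(a)] $\#\{x\in\Gamma:\|x\|\le t\}\asymp D\,t^d\,\#\{\xi\in\Gamma^*:\|\xi\|\le1/t\}$ for all $t>0$.
\item[(b)] $\Gamma$ has a fundamental domain of diameter $O(1/\la_1(\Gamma^*))$.
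\item[(c)] $\la_1(\Gamma^*)\gg D\,\la_1(\Gamma)^{d-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The theorems of Minkowski and Mahler \cite[Chapter VIII]{Ca} state that $\prod\la_i(\Gamma)\asymp1/D$, that $\la_i(\Gamma)\la_{d+1-i}(\Gamma^*)\asymp1$, and that $\Gamma$ has a basis with lengths comparable to the $\la_i(\Gamma)$. In such a basis the left side of (a) is seen to be comparable to $\prod\max(1,t/\la_i(\Gamma))$. The three assertions follow.
\end{proof}

\section{Counting critical points with a prescribed critical value}

Theorems \ref{MAIN} and \ref{MAIN2} are additive in $U$. After cutting $U$ into finitely many pieces, we may assume that $\overline U$ lies in the interior of a cube $B$ as above, and that $B$ is as small as we wish. Implied constants may depend on $B$, on $U$ and on the variation.

\subsection{The rescaled flux lattices}

Put $R=\sqrt L$, and let $0<\rho\le1$. A flux of size $R$ with a critical point within distance $\rho$ of $z$ has $|f(z)|\ll R\rho$, and $|w(z)|$ differs from the critical value by $O(R\rho^2)$. We therefore define
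$$g_zv=\Big(\frac w{R\rho^2},\frac f{R\rho},\frac uR\Big),\qquad\La_z=g_z\La\subset\R^n.$$
The covolume of $\La_z$ is $1/D$, where $D=2^{m+1}\Delta^{-1/2}R^n\rho^{2m+4}$. We have
\begin{equation}\label{NORM}
|g_zv|\asymp\frac{N_{z,\rho}(v)}{R\rho},\qquad\text{where}\quad N_{z,\rho}(v)=\rho|v|+|P_v'(z)|+\rho^{-1}|P_v(z)|.
\end{equation}
By Taylor's theorem,
\begin{equation}\label{SLOW}
N_{z',\rho}\asymp_AN_{z,\rho}\qquad\text{if }|z-z'|\le A\rho.
\end{equation}
The failure of $\La_z$ to be dense is measured by
$$\mu(z)=\la_1(\La_z^*),\qquad\nu_T(z)=\#\{\xi\in\La_z^*:0<|\xi|\le T\}.$$
It follows from \eqref{SLOW} that $\mu(z')\asymp_A\mu(z)$ if $|z-z'|\le A\rho$.

For the rest of this section we consider a sequence of parameters with
\begin{equation}\label{REGIME}
R\to\infty,\qquad M\to\infty,\qquad\rho\to0,\qquad\beta=o(R),\qquad R\rho^2=o(\beta-\alpha).
\end{equation}
We put
$$\ecal=\{z\in B:\mu(z)\le M\},\qquad\ecal'=\{z\in B:\mu(z)\le M^2\},$$
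$$\xcal=2^{m+1}\pi\Delta^{-1/2}R^{n-2}(\beta^2-\alpha^2).$$

\begin{prop}\label{COUNT}
Assume \eqref{REGIME}.
\begin{enumerate}
\item[(i)] If $\vol(\ecal')\to0$, then $\ncal_{U\setminus\ecal}(L;\alpha,\beta)=(c_U+o(1))L^{n/2-1}(\beta^2-\alpha^2)$. The same holds for the number of nondegenerate vacua.
\item[(ii)] $\ncal_{U\cap\ecal}(L;\alpha,\beta)\ll\xcal\int_B\nu_{M^2}\,d\vol$.
\end{enumerate}
\end{prop}

We prove this by a version of the Kac--Rice formula in which the delta function is replaced by the indicator function of $\{|f|\le R\rho\}$.

\subsection{The sum over fluxes}

Choose $\gamma$ with $R\rho^2=o(\gamma)$ and $\gamma=o(\beta-\alpha)$, and put
$$I^-=[\alpha+\gamma,\beta-\gamma],\qquad I^+=[\alpha-\gamma,\beta+\gamma]\cap[0,\infty).$$
Both annuli $\{|w|\in I^\pm\}$ have area $(1+o(1))\pi(\beta^2-\alpha^2)$. Let $b_m$ be the volume of the unit ball of $\C^m$. For a fixed continuous function $\phi\ge0$ with compact support in $B\times\R^k$, define
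$$\Sigma^\pm_z(\phi)=\frac1{b_m\rho^{2m}}\sum_{\substack{v\in\La\\ |w(z)|\in I^\pm,\ |f(z)|\le R\rho}}\phi\big(z,u(z)/R\big).$$

\begin{lem}\label{SUM}
Uniformly for $\mu(z)\ge M^{1/2}$, we have
$$\Sigma_z^\pm(\phi)=\xcal\Big(\int_{\R^k}\phi(z,u)\,du+o(1)\Big).$$
For all $z\in B$ we have $\Sigma_z^\pm(\phi)\ll_\phi\xcal\,(1+\nu_1(z))$.
\end{lem}

\begin{proof}
We are summing over $y=(y_0,y_1,y_2)\in\La_z$ the function $1_{\mathcal A}(y_0)\,1_{|y_1|\le1}\,\phi(z,y_2)$, where $\mathcal A$ is an annulus or disc whose width tends to infinity. Its area satisfies $D|\mathcal A|=(1+o(1))\rho^{2m}\xcal$.

If $\mu(z)\ge M^{1/2}$, then by Lemma \ref{GN}(b) we have a Riemann sum with mesh $O(M^{-1/2})$. The cells that meet the support and a discontinuity have total volume $O(M^{-1/2}|\mathcal A|)$, and $\phi$ is uniformly continuous. This gives the first assertion.

In general, the support is covered by $O(|\mathcal A|)$ balls of diameter $1$. Each of them contains at most as many points of $\La_z$ as the unit ball about the origin. By Lemma \ref{GN}(a), that number is $O(D(1+\nu_1(z)))$.
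\end{proof}

\subsection{The integral over moduli}

\begin{lem}\label{CELL}
Fix $\eta>0$. Let $z_1\in\overline U$ and $v\in V$, and suppose that $|w|\le\beta$, $|f|\le R\rho$ and $|u|\le R$ at $z_1$. Let $s$ be the least singular value of $q_{u/R}$ at $z_1$. The following statements hold far enough along the sequence \eqref{REGIME}, uniformly in $z_1$ and $v$.
\begin{enumerate}
\item[(a)] If $s\ge\eta$, then the connected component $\dcal$ of $\{z\in B:|f(z)|\le R\rho\}$ through $z_1$ contains exactly one zero of $f$. This zero is transversal, and
$$\int_\dcal|\det q_{u/R}|^2\,d\vol=(1+o(1))\,b_m\rho^{2m}.$$
\item[(b)] If $s\le\eta\le1$ and $f(z_1)=0$, then $|f|\le R\rho$ on a set $\dcal\ni z_1$ of volume at least $c\,\eta^{-2}\rho^{2m}$, where $c>0$ does not depend on $\eta$.
\end{enumerate}
In both cases $\dcal$ has diameter $O_\eta(\rho)$. On $\dcal$, the function $u/R$ varies by $O_\eta(\rho)$ and $|w|$ varies by $O_\eta(R\rho^2)$.
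\end{lem}

\begin{proof}
Since $|v|\ll R$, the functions $f/R$ and $u/R$ are bounded in $C^2(B)$. Hence $|f|\ll_\eta R\rho$ on any ball of radius $O_\eta(\rho)$ about $z_1$. By \eqref{DIFF}, the last sentence of the lemma therefore follows from the bound on the diameter. Also by \eqref{DIFF}, the differential of $f/R$ on such a ball is $q_{u/R}+o(1)$.

In case (a) we apply the inverse function theorem. On a ball about $z_1$ whose radius depends only on $\eta$, the map $f/R$ is a diffeomorphism with bi-Lipschitz constant $O_\eta(1)$, and its image contains a ball of fixed radius about $f(z_1)/R$. Since $\rho\to0$, it maps $\dcal$ diffeomorphically onto the closed ball of radius $\rho$ about $0$. Its real Jacobian on $\dcal$ is $(1+o(1))|\det q_{u/R}|^2$. This proves (a).

In case (b), let $\dcal$ consist of the points $z_1+x$ with $|x|\le\rho/\eta$ and $|q_{u/R}\,x|\le\rho/2$, where the matrix is evaluated at $z_1$. All its singular values are $O(1)$ and one is at most $\eta$, which gives the bound on the volume. On $\dcal$ we have $|f|/R\le\rho/2+o(\rho)$.
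\end{proof}

\subsection{Proof of Proposition \ref{COUNT}}

We first prove the lower bound in (i). Let $0\le\psi\le1$ be continuous, with compact support in the open set
$$\mathcal O=\{(z,u):z\in U^\circ,\ |u|<1,\ \det q_u\ne0\},$$
and let $\phi=\psi|\det q_u|^2$. Suppose that $z\notin\ecal'$ and that $v$ contributes to $\Sigma_z^-(\phi)$. Lemma \ref{CELL}(a) applies, with $\eta$ depending only on $\psi$, and gives a nondegenerate vacuum $(z_*,v)$ with $|z_*-z|\ll\rho$. We have $z_*\in U\setminus\ecal$ and $\alpha<|w(z_*)|<\beta$. By \eqref{HR} we also have $Q(v,v)\le R^2$. The points $z$ that lead to a given vacuum lie in a single set $\dcal$, so each vacuum contributes at most $1+o(1)$ to the integral of $\Sigma^-_z(\phi)$. By Lemma \ref{SUM}, the number of nondegenerate vacua counted by $\ncal_{U\setminus\ecal}$ is therefore at least
$$(1+o(1))\int_{B\setminus\ecal'}\Sigma_z^-(\phi)\,d\vol=\xcal\Big(\iint\psi\,|\det q_u|^2\,du\,d\vol+o(1)\Big).$$
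Letting $\psi$ increase to $1_{\mathcal O}$ gives the lower bound.

For the upper bound, let $0\le\psi\le1$ be continuous, compactly supported, and equal to $1$ near $\overline U\times\{|u|\le1\}$. Fix $0<\eta\le1$. A vacuum counted by $\ncal_{U\setminus\ecal}$ has $|u|\le R$ by \eqref{HR}, so Lemma \ref{CELL} attaches a set $\dcal$ to it. On $\dcal$ we have $\mu\ge M^{1/2}$, $|w|\in I^+$ and $\psi(z,u/R)=1$.

Distinct vacua with the same flux and with $s\ge\eta$ have disjoint sets $\dcal$. So the number of vacua with $s\ge\eta$ is at most
$$(1+o(1))\int_{\{\mu\ge M^{1/2}\}}\Sigma_z^+\big(\psi|\det q_u|^2\big)\,d\vol\le\xcal\Big(\iint\psi\,|\det q_u|^2\,du\,d\vol+o(1)\Big).$$
By Lemma \ref{CELL}(b), the number of \emph{fluxes} that occur in a vacuum with $s\le\eta$ is
$$\ll\eta^2\int_{\{\mu\ge M^{1/2}\}}\Sigma_z^+(\psi)\,d\vol\ll_\psi\eta^2\xcal.$$
Now $\{(z,v):z\in B,\ |v|=1,\ \nabla W_v(z)=0\}$ is a compact semianalytic set. By Gabrielov's theorem \cite[Theorem 3.14]{BM}, the fibers of its projection to $v$ have a bounded number of connected components. Hence each flux occurs in $O(1)$ isolated vacua over $B$, and there are $O(\eta^2\xcal)$ isolated vacua with $s\le\eta$. We let $\eta\to0$, and then let $\psi$ decrease to the indicator function of $\overline U\times\{|u|\le1\}$. This proves (i).

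For (ii), apply Lemma \ref{CELL} with $\eta=1$ to a vacuum counted by $\ncal_{U\cap\ecal}$. In either case $\vol(\dcal)\gg\rho^{2m}$, and $\dcal\subset\ecal'$. By Gabrielov's theorem and the second part of Lemma \ref{SUM},
$$\ncal_{U\cap\ecal}\ll\int_{\ecal'}\Sigma_z^+(\psi)\,d\vol\ll\xcal\int_{\ecal'}(1+\nu_1)\,d\vol.$$
On $\ecal'$ we have $1+\nu_1\le2\nu_{M^2}$. \qed

\section{Semistability: proof of Theorem \ref{MAIN2}}

Put
$$\sigma=\frac{2m+4}n=\frac2{\kappa+1}.$$
The covolume of $\La_z$ is a constant times $(R\rho^\sigma)^{-n}$, so $\La_z$ can be dense only if $R\rho^\sigma$ is large. We show that for most $z$ this necessary condition is sufficient.

\subsection{Monodromy and subspaces of fluxes}

We work on the universal cover $\widetilde\ccal$, where $V$ is a fixed vector space. For a real subspace $E\subset V$ put
$$d_z(E)=\rank_\R\big(w(z)|_E\big)+\rank_\R\big((w(z),f(z))|_E\big),\qquad d(E)=\max_{z\in\widetilde\ccal}d_z(E).$$
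By analyticity the maximum is attained on a dense open set. Note that $d(V)=2m+4=\sigma n$.

\begin{lem}\label{STAB}
If {\rm(H)} holds, then $d(E)\ge\sigma\dim E$ for every real subspace $E\subset V$.
\end{lem}

\begin{proof}
For any linear map $A$ we have
$$\dim A(E+E')+\dim A(E\cap E')\le\dim AE+\dim AE'.$$
Evaluating at a general $z$, we see that $\delta(E)=d(E)-\sigma\dim E$ satisfies the same inequality. So the subspaces that minimize $\delta$ are closed under intersection, and there is a smallest one, $E_0$. It is preserved by every linear automorphism of $V$ that preserves the function $d$, and in particular by the monodromy group. Since $\delta(0)=\delta(V)=0$, it suffices to show that $E_0$ is $0$ or $V$.

By Deligne's theorem \cite[Proposition 1.13]{De}, $V_\C$ is a direct sum of complex subvariations of Hodge structure, each with irreducible monodromy. Let $V'$ be the summand that contains $V^{4,0}$. Being flat, it contains the derivatives of $\Omega$, and hence $V^{3,1}$. The orthogonal complement of $V'+\overline{V'}$ is therefore flat, real and of type $(2,2)$. By (H) it is zero.

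If $V'=\overline{V'}$, then $V_\C$ is irreducible and we are done. Otherwise $V_\C=V'\oplus\overline{V'}$. The operator that equals $i$ on $V'$ and $-i$ on $\overline{V'}$ is real and preserves every Hodge decomposition. So it preserves $d$, and hence $E_0$. Thus $E_0\otimes\C$ is the sum of a monodromy invariant subspace of $V'$ and its conjugate, and it is again $0$ or $V_\C$.
\end{proof}

\subsection{Quantitative non-divergence}

A continuous function $\varphi$ is called \emph{$(C,\gamma)$-good} on an open set if every ball $B'$ in that set satisfies
$$|\{z\in B':|\varphi(z)|<\ep\sup\nolimits_{B'}|\varphi|\}|\le C\ep^\gamma|B'|\qquad\text{for all }\ep>0.$$
We use two results of Kleinbock and Margulis. Exterior powers carry the maximum norm.
\begin{itemize}
\item \cite[Lemma 3.1 and Proposition 3.4]{KM}. Given a finite-dimensional space of real-analytic functions, each point has a neighborhood on which all its members, and all maxima of their absolute values, are $(C,\gamma)$-good for some fixed $C$ and $\gamma$.
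\item \cite[Theorem 5.2]{KM}. Let $B_1$ be a ball, let $\mathsf h:3^nB_1\to GL_n(\R)$ be continuous, and let $0<c\le1/n$. Suppose that for each nonzero decomposable $e\in\bigwedge^r\Z^n$, $1\le r\le n$, the function $\|\mathsf h(z)e\|$ is $(C,\gamma)$-good on $3^nB_1$ and has supremum at least $c$ on $B_1$. Then for $\ep\le c$,
$$|\{z\in B_1:\la_1(\mathsf h(z)\Z^n)<\ep\}|\le C'(\ep/c)^\gamma|B_1|,$$
where $C'$ depends only on $C$ and the dimensions.
\end{itemize}

\begin{prop}\label{NONDIV}
Assume {\rm(H)}. If $B$ is small enough, there is $\gamma'>0$ such that
$$\vol\{z\in B:\mu(z)\le T\}\ll\Big(\frac T{R\rho^\sigma}\Big)^{\gamma'}\qquad(T>0).$$
\end{prop}

\begin{proof}
Identify $\La$ with $\Z^n$. Let $a_\rho$ act on $\C\oplus\C^m\oplus\R^k$ by $(\rho^{-2},\rho^{-1},1)$, and put
$$\mathsf h(z)=\rho^\sigma a_\rho j_z=R\rho^\sigma g_z.$$
Then $|\det\mathsf h(z)|$ is independent of $z$ and $\rho$. The coordinates of $\mathsf h(z)e$ are linear combinations of minors of $j_z$. So the first result above provides a ball $B_1\supset B$ for which the goodness hypothesis holds, uniformly in $e$ and $\rho$.

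The space $\bigwedge^r\R^n$ is a sum of coordinate subspaces on which $a_\rho$ acts by scalars $\rho^{-l}$. Let $\Pi$ be the projection onto the sum of those with $l\ge\sigma r$. Since $\rho\le1$, we have $\|\mathsf h(z)e\|\ge\|\Pi j_ze\|$.

Let $e\ne0$ be a real decomposable vector, and let $E$ be the corresponding subspace. Choose a basis of $E$ adapted to the kernels of $w(z)$ and of $(w(z),f(z))$. This shows that $j_ze$ has a nonzero component with $l=d_z(E)$. By Lemma \ref{STAB}, the continuous function $e\mapsto\sup_{z\in B_1}\|\Pi j_ze\|$ is therefore positive on the compact set of decomposable unit vectors. This gives a constant $c$ independent of $\rho$.

It follows that $\la_1(\mathsf h(z)\La)\ge\ep$ outside a set of measure $O(\ep^\gamma)$. Outside this set, Lemma \ref{GN}(c) gives $\mu(z)\gg R\rho^\sigma\ep^{n-1}$.
\end{proof}

\subsection{Completion of the proof}

Under the hypotheses of Theorem \ref{MAIN2}, define $\rho$ by
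$$R\rho^2=\big((\beta-\alpha)R^{-\kappa}\big)^{1/2}.$$
Then $R\rho^2=o(\beta-\alpha)$ and $\rho\to0$. Moreover
$$(R\rho^\sigma)^{\kappa+1}=R^{\kappa+1}\rho^2=\big((\beta-\alpha)R^\kappa\big)^{1/2}\to\infty.$$
Take $M=(R\rho^\sigma)^{1/4}$. Proposition \ref{NONDIV} shows that $\vol(\ecal')\to0$, and the theorem follows from Proposition \ref{COUNT}(i). \qed

\medskip
If Corollary \ref{COR2} were false, there would be a sequence of pairs $(L,\la)$ with $\la\le1$ and $\la L^\kappa\to\infty$ for which no suitable vacuum exists. This contradicts the formula just proved for nondegenerate vacua, with $\alpha=0$ and $\beta=\sqrt\la$.

\section{Induction on scales: proof of Theorem \ref{MAIN}}

To remove the exceptional set we must bound the mean value of $\nu_T$. Proposition \ref{NONDIV} bounds only the measure of its support.

\subsection{Restriction to a sublattice}

Assume (P), so that $m,k\ge2$. Consider subspaces $E\subset V$ of dimension $2m+4$ with the following two properties at $z$:
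\begin{itemize}
\item[(E1)] the map $E\to\C^{m+1}$, $v\mapsto(P_v(z),P_v'(z))$, is surjective;
\item[(E2)] every nonzero $v$ in its kernel satisfies $\rank P_v''(z)\ge2$.
\end{itemize}
At a given point, such a subspace is obtained by adding the plane in (P) to the orthogonal complement of $V\cap V^{2,2}_z$. The two properties together are open in $(E,z)$. So if $B$ is small, we can fix a \emph{rational} subspace $E$ that has them for all $z\in B$.

Put $\Gamma=\La\cap E$. We restrict the norm $N_{z,\rho}$ of \eqref{NORM} to $E$, and we denote the dual norm on $E^*$ by $N_{z,\rho}^*$. By (E1), two real directions in $E$ have weight $\rho^{-1}$ and two have weight $\rho$. The unit ball of $N_{z,\rho}$ therefore has volume $\asymp1$. Define
\begin{align*}
A(t,\rho)&=\int_B\#\{v\in\Gamma:0<N_{z,\rho}(v)\le t\}\,dz,\\
A^*(t,\rho)&=\int_B\#\{\xi\in\Gamma^*:0<N^*_{z,\rho}(\xi)\le t\}\,dz.
\end{align*}

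\begin{prop}\label{MEAN}
For every $\ep>0$ and all $0<t,\rho\le1$,
$$A(t,\rho)\ll_\ep\rho^{-\ep}t^4,\qquad A^*(t,\rho)\ll_\ep\rho^{-\ep}t^{2m}.$$
\end{prop}

The exponents $4$ and $2m$ come from the behavior of a single vector. The induction closes because their sum is the dimension of $E$.

\subsection{Estimates for one vector}

\begin{lem}\label{ONE}
There is $r_0\in(0,1)$, smaller than the side of $B$, with the following property. Let $\rho\le r\le r_0$, and let $\kcal\subset B$ be a cube with side between $r/2$ and $r$. For nonzero $v\in E$ and $\xi\in E^*$ put
$$N_\kcal(v)=\max_{z\in\kcal}N_{z,r}(v),\qquad N^*_\kcal(\xi)=\max_{z\in\kcal}N^*_{z,r}(\xi).$$
Then for all $t>0$,
\begin{align}
|\{z\in\kcal:N_{z,\rho}(v)\le tN_\kcal(v)\}|&\ll t^4\,|\kcal|,\label{PRIMAL}\\
|\{z\in\kcal:N^*_{z,\rho}(\xi)\le tN^*_\kcal(\xi)\}|&\ll t^{2m}\,|\kcal|.\label{DUAL}
\end{align}
\end{lem}

\begin{proof}
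We normalize so that $N_\kcal(v)=N^*_\kcal(\xi)=1$. By \eqref{SLOW}, $N_{z,r}(v)\asymp1$ and $N^*_{z,r}(\xi)\asymp1$ throughout $\kcal$. In each case we may assume that $t$ is less than a small constant, and that the set $Z$ on the left contains a point $z_1$.

For \eqref{PRIMAL}, note that $|P_v'(z_1)|+r^{-1}|P_v(z_1)|\le t$. Since $t$ is small, this forces $r|v|\asymp1$. So the function $P=P_{v/|v|}$ satisfies $|P|+|P'|\ll tr$ on $Z$. By (E2) and compactness, some $2\times2$ minor of $P''(z_1)$ is bounded below by a positive constant. Let its rows be $i_1,i_2$ and its columns $l_1,l_2$. The corresponding block of $P''$ varies by $O(r_0)$ on $\kcal$. If $r_0$ is small, the map $(\partial_{i_1}P,\partial_{i_2}P)$ is therefore uniformly bi-Lipschitz on each slice of $\kcal$ on which only the coordinates $l_1,l_2$ vary. Each such slice has real dimension $4$ and meets $Z$ in a set of diameter $O(tr)$. Now apply Fubini's theorem.

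For \eqref{DUAL} we use the Hahn--Banach theorem. It shows that $N^*_{z,\rho}(\xi)\le t$ if and only if
\begin{equation}\label{HB}
\xi(v)=\Re\big(aP_v(z)+b\cdot P_v'(z)\big)+\zeta(v),\qquad|a|\le t/\rho,\quad|b|\le t,\quad|\zeta|\le t\rho,
\end{equation}
for some $a\in\C$, $b\in\C^m$ and $\zeta\in E^*$. Let $z_2\ne z_1$ be another point of $Z$, and let $a_1,a_2$ be the coefficients in \eqref{HB} at $z_1,z_2$. Then
$$1\asymp N^*_{z_1,r}(\xi)\le\max(r|a_1|,t),$$
so $|a_1|\gg1/r$. Subtracting the two expressions for $\xi$ gives
\begin{equation}\label{SUB}
\Re\big(a_1P_v(z_1)-a_2P_v(z_2)\big)=O(t|v|)\qquad(v\in E).
\end{equation}
By (E1) there is a vector $v$ with $|v|\ll1$ such that
$$P_v(z_2)=0,\qquad a_1P_v'(z_2)\cdot(z_1-z_2)=|a_1|\,|z_1-z_2|.$$
If $r_0$ is small, Taylor's theorem shows that the left side of \eqref{SUB} is at least $\frac12|a_1||z_1-z_2|$. Hence $|z_1-z_2|\ll tr$, so $Z$ lies in a ball of radius $O(tr)$.
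\end{proof}

\subsection{Proof of Proposition \ref{MEAN}}

Let $s\ge2$ and suppose that $r=s\rho\le r_0$. In this proof the constants do not depend on $s$ unless we say so. Divide $B$ into cubes $\kcal$ as in Lemma \ref{ONE}. We have $s^{-1}N_{z,r}\le N_{z,\rho}\le sN_{z,r}$, and the same holds for the dual norms. So a vector with $N_{z,\rho}(v)\le t$ at some point of $\kcal$ has $N_\kcal(v)\le Cst$. By \eqref{PRIMAL},
\begin{align*}
\int_\kcal\#\{v\in\Gamma:0<N_{z,\rho}(v)\le t\}\,dz
&\ll|\kcal|\sum_{0<N_\kcal(v)\le Cst}\min\Big(1,\frac{t^4}{N_\kcal(v)^4}\Big)\\
&\ll\sum_{1\le2^i\le2Cs}2^{-4i}\int_\kcal\#\{v\in\Gamma:0<N_{z,r}(v)\le2^it\}\,dz.
\end{align*}
We sum over $\kcal$, and argue in the same way with \eqref{DUAL}. This gives
\begin{equation}\label{STEP}
\begin{aligned}
A(t,\rho)&\ll\sum_{1\le2^i\le2Cs}2^{-4i}A(2^it,s\rho),\\
A^*(t,\rho)&\ll\sum_{1\le2^i\le2Cs}2^{-2mi}A^*(2^it,s\rho).
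\end{aligned}
\end{equation}

Put
$$S(\rho)=\sup_{0<t\le1}\big(t^{-4}A(t,\rho)+t^{-2m}A^*(t,\rho)\big).$$
Both counting functions vanish when $t$ is less than a small multiple of $\rho$. So $S$ is bounded on each interval $[\rho_1,1]$ with $\rho_1>0$. For $t\ge1$, Lemma \ref{GN}(a) gives
\begin{align*}
A(t,\rho)&\ll t^{2m+4}\big(1+A^*(1/t,\rho)\big)\le t^{2m+4}+S(\rho)\,t^4,\\
A^*(t,\rho)&\ll t^{2m+4}\big(1+A(1/t,\rho)\big)\le t^{2m+4}+S(\rho)\,t^{2m}.
\end{align*}
The resulting bounds also hold for $t\le1$, by the definition of $S$. Inserting them in \eqref{STEP}, we obtain
$$S(\rho)\le(C_0\log s)\,S(s\rho)+C_0s^{2m}\qquad(s\rho\le r_0),$$
where $C_0$ does not depend on $s$.

Given $\ep>0$, fix $s$ so large that $2\le C_0\log s\le s^\ep$. Then $\widetilde S=S+C_0s^{2m}$ satisfies $\widetilde S(\rho)\le s^\ep\widetilde S(s\rho)$. We iterate this inequality until the scale exceeds $r_0/s$, and find that $S(\rho)\ll_\ep\rho^{-\ep}$. \qed

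\subsection{Completion of the proof}

A vector of $\La_z^*$ of length at most $T$ corresponds to a linear form $\xi$ on $V$ that is integral on $\La$ and satisfies $|\xi(v)|\le T|g_zv|$. By \eqref{NORM}, its restriction to $E$ is an element of $\Gamma^*$ with $N^*_{z,\rho}\ll T/(R\rho)$.

Suppose that this restriction is zero. By (E1), each $v\in V$ is the sum of an element of $E$ and a real class $u\in V^{2,2}_z$ with $|u|\ll|v|$. Hence $|\xi(v)|=|\xi(u)|\ll(T/R)|v|$. If $T/R$ is small, integrality forces $\xi=0$. Applying this to differences, we see that restriction is injective on the forms under consideration. Thus
\begin{equation}\label{RESTR}
\int_B\nu_T\,d\vol\ll A^*\Big(\frac{CT}{R\rho},\rho\Big)\qquad\text{if }T=o(R).
\end{equation}

In Theorem \ref{MAIN} we may assume that $\ep<1$. The hypothesis is that $\beta-\alpha\ge R^{-1+2\ep}$. Take
$$\rho=R^{-1+\ep/2},\qquad M=(R\rho)^{1/4}=R^{\ep/8}.$$
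Then \eqref{REGIME} holds. By \eqref{RESTR} and Proposition \ref{MEAN},
$$\vol(\ecal')\le\int_B\nu_{M^2}\,d\vol\ll\rho^{-\ep/2}R^{-m\ep/2}\to0.$$
The theorem now follows by adding the two parts of Proposition \ref{COUNT}. \qed

\medskip
For Corollary \ref{COR1}, take first $\alpha=0$ and $\beta=\sqrt\la$, and then arbitrary fixed $\alpha<\beta$. The value of $c_U$ for $h=1$ was computed in Lemma \ref{IIB}.

\section{Examples with a gap: proof of Theorem \ref{GAP}}

In the examples, $|W|^2$ is an algebraic number of bounded degree, and we apply Liouville's inequality in the following form.

\begin{lem}\label{LIOU}
Let $L\ge1$, and let $x>0$ be a root of $x^d+a_1x^{d-1}+\dots+a_d$, where $a_i\in N^{-1}\Z$ and $|a_i|\le CL^i$. Then $x\ge cL^{-(d-1)}$, where $c>0$ depends only on $d,N,C$.
\end{lem}

\begin{proof}
We may assume that $x\le1$. If $a_j$ is the last nonzero coefficient, then
$$N^{-1}\le|a_j|\le x\,(1+|a_1|+\dots+|a_{j-1}|)\ll xL^{d-1}.\qedhere$$
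\end{proof}

\subsection{Products of ball quotients}

Let $V_1,V_2$ be vector spaces over $\mathbb K=\Q(\sqrt{-3})$ with Hermitian forms $h_1,h_2$ of signature $(1,a)$. Let $\La$ be a lattice in $V_1\otimes_{\mathbb K}V_2$ on which $Q=2\Re(h_1\otimes h_2)$ is integral.

The positive lines in $V_i\otimes\R\cong\C^{1,a}$ form a complex $a$-ball. Let $e_i$ be a unit vector in such a line, and let $N_i$ be its orthogonal complement. Then
\begin{equation}\label{BALL}
V=\C\,(e_1\otimes e_2)\ \oplus\ (e_1\otimes N_2\oplus N_1\otimes e_2)\ \oplus\ (N_1\otimes N_2).
\end{equation}
Here $V$ has a complex structure, so $V_\C=V\oplus\overline V$. We give the three summands in \eqref{BALL} the types $(4,0)$, $(3,1)$ and $(2,2)$. This defines a Calabi--Yau variation on a product $\ccal$ of two torsion-free arithmetic ball quotients, with
$$m=2a,\qquad k=2a^2,\qquad n=2(a+1)^2,\qquad\kappa=a.$$
In affine coordinates $(x,y)$ on the two balls, $P_v$ is a bilinear form in $(1,x)$ and $(1,y)$. If $u\in N_1\otimes N_2$ is written as an $a\times a$ matrix, then
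$$q_u=\begin{pmatrix}0&\bar u\\ \bar u^{\,t}&0\end{pmatrix}.$$
So the variation has full rank and satisfies (P) and (H).

Contracting $v\otimes\bar v$ by means of $h_2$, and lowering an index by means of $h_1$, gives a self-adjoint $\mathbb K$-linear endomorphism $vv^\dagger$ of $V_1$. For $v\in\La$, the coefficients of its characteristic polynomial are rational numbers with a fixed denominator. At a vacuum the middle component of $v$ in \eqref{BALL} vanishes, and by \eqref{HR} the coefficient of $e_1\otimes e_2$ has modulus $|W|$. The eigenvalues of $vv^\dagger$ are then $|W|^2$ and the squares of the singular values of $u$. They are nonnegative, and their sum is $Q(v,v)/2$. Lemma \ref{LIOU}, with $d=a+1$, shows that $W=0$ or $|W|^2\ge cL^{-a}$.

Rohde \cite{Ro} constructed a complete family of smooth Calabi--Yau threefolds $X$ with $h^{2,1}=1$, carrying an automorphism of order three whose eigenspaces in $H^3(X,\C)$ are $H^{3,0}\oplus H^{2,1}$ and its conjugate; see also \cite{GG}. The automorphism makes $V_1=H^3(X,\Q)$ a plane over $\mathbb K$, with $V_1\otimes\R\cong H^{3,0}\oplus H^{2,1}$. Let $V_2=H^1(T^2,\mathbb K)$. Suitable rational multiples of $\sqrt{-3}\int x\wedge\bar y$ are Hermitian forms of signature $(1,1)$ on $V_1$ and $V_2$, for which $H^{3,0}(X)$ and $H^{1,0}(T^2)$ are positive lines. Since $V_1\otimes_{\mathbb K}V_2=H^3(X,\Q)\otimes H^1(T^2,\Q)$, the type IIb model on $X$ has the above form with $a=1$. This proves part (i).

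\subsection{The Enriques threefold}

Let $X=(Z\times E)/(\Z/2)$, where $Z$ is the $K3$ cover of an Enriques surface and the involution acts by $-1$ on the elliptic curve $E$ \cite{FHSV}. Then $h^{2,1}=11$ and $b_3=24$. The Yukawa cubic is equivalent to $x_0(x_1^2+\dots+x_{10}^2)$, so the model has full rank by Lemma \ref{IIB}. We have
$$\La\otimes\Q=V_1\otimes V_2,\qquad V_1=H^1(E,\Q)\otimes H^1(T^2,\Q),\qquad V_2=H^2(Z,\Q)^-.$$
The quadratic spaces $V_1$ and $V_2$ have signatures $(2,2)$ and $(2,10)$. After rescaling by a positive rational number, which affects only $c$, we may take $Q$ to be the tensor product form.

Write $V_i\otimes\R=P_i\oplus N_i$, where $P_i$ is the positive plane of type $(2,0)+(0,2)$ and $N_i$ is its orthogonal complement. The vacuum condition says that
$$v\in(P_1\otimes P_2)\oplus(N_1\otimes N_2).$$
Let $s_1,s_2$ and $s_3,s_4$ be the singular values of the two components. The rational endomorphism $vv^t$ of $V_1$ has eigenvalues $s_1^2,\dots,s_4^2$, and their sum is $Q(v,v)$.

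The first component is a real $2\times2$ matrix. It is the sum of $r_+$ times a rotation and $r_-$ times a reflection, with $r_\pm\ge0$, and its singular values are $|r_+\pm r_-|$. One of the two summands is the part of $v$ of type $(4,0)+(0,4)$. By \eqref{HR}, $|W|$ is therefore $r_+$ or $r_-$. Hence $4|W|^2=(s_1\pm s_2)^2$ is a root of
$$\prod_{1\le i<j\le4}\Big(x^2-2(s_i^2+s_j^2)\,x+(s_i^2-s_j^2)^2\Big).$$
The coefficients of this polynomial are integral polynomials in those of the characteristic polynomial of $vv^t$. Lemma \ref{LIOU}, with $d=12$, proves part (ii). \qed

\section{Large complex structure: proof of Theorem \ref{DICH}}

\subsection{Algebraic periods}

The upper bound in part (i) follows from Corollary \ref{COR2}. If $\fcal_\inst=0$, then the $n$ periods of $\Omega$ are linearly independent polynomials in $(t,\tau)$. The lower bound is therefore a case of the next proposition.

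\begin{prop}\label{ALG}
Suppose that the lines $V_z^{4,0}$, $z\in\widetilde\ccal$, span $V_\C$ and that their Zariski closure in $\PP(V_\C)$ has dimension $m$. Then there are $A,c>0$ such that every vacuum with tadpole at most $L$ has $W=0$ or $|W|^2\ge cL^{-A}$.
\end{prop}

\begin{proof}
Let $\G$ be the identity component of the Zariski closure of the monodromy group, and let $\mathfrak g$ be its complex Lie algebra. By theorems of Deligne and Andr\'e \cite[\S5]{An}, $\G$ is a semisimple $\Q$-group, and it is normal in the generic Mumford--Tate group. In particular it is normalized by the cocharacter $\varphi_z$ for which $\varphi_z(t)$ acts on $V_z^{p,q}$ by $t^{(p-q)/2}$.

Pass to a finite cover of $\ccal$ whose monodromy group lies in $\G$. The summand $V'$ in the proof of Lemma \ref{STAB} contains all the lines $V_z^{4,0}$, so it equals $V_\C$. Thus $\G$ acts irreducibly. Every derivation of $\mathfrak g$ is inner, so by Schur's lemma the generator of $\varphi_z$ lies in $\mathfrak g$ up to a scalar. Its trace is zero, and hence $\varphi_z$ takes values in $\G$. The restrictions of the $\varphi_z$ to the unit circle form a connected family of homomorphisms into $\G(\R)$. They are therefore conjugate under $\G(\R)$.

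Fix a point $z_0$, and use the Hodge decomposition at $z_0$. The $\G(\C)$-orbit of the line $V^{4,0}$ contains all the lines $V_z^{4,0}$. It is also contained in their Zariski closure, which is invariant under monodromy. So it has dimension $m$, and comparison of tangent spaces gives
\begin{equation}\label{TANG}
\mathfrak g\,V^{4,0}\subset V^{4,0}\oplus V^{3,1}.
\end{equation}
The fixed space of $\vartheta=\varphi_{z_0}(-1)$ is $V^+=V^{4,0}\oplus V^{2,2}\oplus V^{0,4}$. Let $\G^+$ be the identity component of the centralizer of $\vartheta$ in $\G$. It preserves $V^+$. By \eqref{TANG} and its conjugate, it preserves $V^{4,0}$ and $V^{0,4}$. So it preserves the quadratic form
$$\Phi(v)=Q(v^{4,0},v^{0,4})\qquad(v\in V^+),$$
which equals $|W_v(z_0)|^2$ when $v$ is real.

Luna's theorem \cite{Lu} states that if a reductive group $G$ acts on an affine variety $Z$, and $H\subset G$ is a reductive subgroup, then $Z^H/\!/N_G(H)\to Z/\!/G$ is a finite morphism. We apply it to $Z=V_\C$ and $H=\{1,\vartheta\}$. Since $\G^+$ has finite index in the normalizer of $H$, we obtain an identity
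\begin{equation}\label{INTEG}
\Phi^d+a_1\Phi^{d-1}+\dots+a_d=0\quad\text{on }V^+,
\end{equation}
in which the $a_i$ are $\G$-invariant polynomials on $V_\C$. We may take $a_i$ to be homogeneous of degree $2i$.

The pair $(V^+,\Phi)$ is determined by $\varphi_{z_0}$. By invariance, a tuple $(a_i)$ satisfies \eqref{INTEG} for one $\G(\C)$-conjugate of $\varphi_{z_0}$ if and only if it does so for all. Some conjugate is defined over $\overline\Q$, and for that conjugate \eqref{INTEG} is a system of linear equations over $\overline\Q$ in the coefficients of the $a_i$. So we may take these coefficients in $\overline\Q$. After multiplying the polynomial in \eqref{INTEG} by its Galois conjugates, we may take them in $\Q$.

Now let $(z,v)$ be a vacuum with tadpole at most $L$. Then $|W_v(z)|^2$ is a root of $x^d+\sum a_i(v)x^{d-i}$, and the $a_i(v)$ have a fixed denominator. An element of $\G(\R)$ carries $v$ into $V\cap V^+$, where $Q$ is positive definite. Hence $|a_i(v)|\ll L^i$, and Lemma \ref{LIOU} applies.
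\end{proof}

\subsection{Instanton corrections}

Assume that $\fcal_\inst\ne0$. There is a nonempty open cone in $\R^h_{>0}$ on which $d\cdot y$ has a unique and constant minimizer $d_0$ among the exponents $d$ with $c_d\ne0$.

\begin{lem}\label{CHOICE}
If $h\ge3$, there are an integral vector $y$ in this cone and a vector $x\in\Z[i]^h$ such that $Y_0(x,y,y)=0$, $d_0\cdot x\ne0$, and the quadratic form
\begin{equation}\label{QUAD}
(s,\zeta)\mapsto\tfrac12Y_0(x,s,s)-2i\zeta\,Y_0(\bar x,y,s)
\end{equation}
is nondegenerate on $\C^h\oplus\C$.
\end{lem}

\begin{proof}
Let $\Pi_y=\{x\in\C^h:Y_0(x,y,y)=0\}$. The map $y\mapsto Y_0(\cdot,y,y)$ is a local diffeomorphism. So the integral points of the cone give infinitely many hyperplanes $\Pi_y$. Choose one that is not contained in the hypersurface $(d_0\cdot x)\det Y_0(x)=0$.

As $x'$ ranges over $\Pi_y$, the covector $\ell=Y_0(x',y,\cdot)$ ranges over a hyperplane. A nondegenerate quadratic form in $h\ge3$ variables does not vanish on a hyperplane. Hence
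$$(d_0\cdot x)\ \ell^{\,t}\operatorname{adj}(Y_0(x))\,\ell$$
is a nonzero polynomial in $(x,x')\in\Pi_y\times\Pi_y$. Since $\Pi_y$ is rational, the pairs $(x,\bar x)$ with $x\in\Pi_y\cap\Z[i]^h$ are Zariski dense. Any such pair at which the polynomial is nonzero has the required properties.
\end{proof}

For a large integer $N$, let $G=F+iH\in H^3(X,\Q(i))$ be the class with period
$$P_G(t)=x\cdot\partial\fcal-iN\,Y_0(x,y,t).$$
After multiplying $x$ by a fixed integer, $F$ and $H$ are integral. The terms proportional to $N$ involve only $A$-periods, and the corresponding classes have zero intersection with each other. So the tadpole of $(F,H)$ is $O(N)$. Since $Y_0(x,y,y)=0$, we have
\begin{align*}
P_G&=\tfrac12Y_0(x,\,t-iNy,\,t-iNy)+x\cdot\partial\fcal_\inst,\\
P_{\bar G}&=\tfrac12Y_0(\bar x,\,t+iNy,\,t+iNy)+\bar x\cdot\partial\fcal_\inst.
\end{align*}

Put $\zeta=(\tau-i)/(\tau+i)$ and $t=N(iy+s)$. Then $F+\tau H=\frac{\tau+i}{2i}(G-\zeta\bar G)$. In a suitable holomorphic frame, the superpotential is therefore $P_G-\zeta P_{\bar G}=N^2(p+e)$, where
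\begin{align*}
p(s,\zeta)&=\tfrac12Y_0(x,s,s)-2i\zeta\,Y_0(\bar x,y,s)-\tfrac12\zeta\,Y_0(\bar x,s,s),\\
e(s,\zeta)&=N^{-2}(x-\zeta\bar x)\cdot(\partial\fcal_\inst)(t).
\end{align*}
The polynomial $p$ does not depend on $N$. It vanishes to second order at the origin, and its quadratic part is \eqref{QUAD}.

Let $\ep_N=\exp(-2\pi N\,d_0\cdot y)$, and consider the ball $|(s,\zeta)|\le1/N$. On this ball, $e$ and its first two derivatives are $O(\ep_N)$. By the choice of $d_0$ and $x$, we have $|e(0)|\asymp N^{-2}\ep_N$. By \eqref{PREP}, the K\"ahler potential in our frame satisfies
$$\exp(-K)=c\,N^3\,(1-|\zeta|^2)\,\big(Y_0(y+\Im s,\,y+\Im s,\,y+\Im s)+o(1)\big),$$
where $c\ne0$ and the error is small in $C^2$. So the first two derivatives of $K$ in $(s,\zeta)$ are bounded.

The vacuum equation is $\Psi=0$, where $\Psi=\partial(p+e)+(p+e)\,\partial K$. We have $\Psi(0)=O(\ep_N)$, and $d\Psi=p''(0)+o(1)$ on the ball. By the inverse function theorem, $\Psi$ has a transversal zero at distance $O(\ep_N)$ from the origin. At this zero, $p+e=e(0)+O(\ep_N^2)$. We have thus found a nondegenerate vacuum with tadpole $O(N)$ and
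$$|W|\asymp N^{-3/2}\exp(-2\pi N\,d_0\cdot y).$$
Taking $N$ to be the integer part of a small multiple of $L$ proves part (ii). \qed

\section{Problems}

The examples in Theorem \ref{GAP} show that our exponents are optimal over all variations. They do not show that the exponents are optimal for a given family, such as the quintic. For type IIb models with $h^{2,1}\ge2$ there is also a range in which we have proved only the lower bound in \eqref{LAW}.

\begin{prob}
In a type IIb model of full rank, does \eqref{LAW} hold with no exceptional set for $\beta-\alpha\ge L^{-\kappa/2+\ep}$?
\end{prob}

The gaps in Theorem \ref{GAP} and Proposition \ref{ALG} arise because $|W|^2$ satisfies an algebraic equation over the invariants of the monodromy group. Nothing of this kind is known when the periods are transcendental.

\begin{prob}
Suppose that the monodromy group of $X$ is Zariski dense in the symplectic group. Is the least nonzero value of $|W|^2$ in a fixed region $U$ at most $L^{-(b_3-1)+\ep}$? Is $\la_{\min}(L)\ge\exp(-L^A)$ for some $A$ and all large $L$?
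\end{prob}

Finally, in known orientifolds $L$ is comparable to $b_3$. Proposition \ref{COUNT} reduces the approximation of sums by integrals to a lower bound for the shortest vector of the explicit lattice $\La_z^*$.

\begin{prob}
Make Proposition \ref{COUNT} effective in $b_3$, and decide in examples whether Corollary \ref{COR2} applies at the physical value of $L$.
\end{prob}

\begin{thebibliography}{DKMM}

\bibitem[ABRS]{ABRS} M. Aka, E. Breuillard, L. Rosenzweig and N. de Saxc\'e, Diophantine approximation on matrices and Lie groups, Geom. Funct. Anal. 28 (2018), 1--57.

\bibitem[An]{An} Y. Andr\'e, Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part, Compositio Math. 82 (1992), 1--24.

\bibitem[AD]{AD} S. Ashok and M. R. Douglas, Counting flux vacua, JHEP 01 (2004), 060.

\bibitem[BGST]{BGST} B. Bakker, T. W. Grimm, C. Schnell and J. Tsimerman, Finiteness for self-dual classes in integral variations of Hodge structure, \'Epijournal G\'eom. Alg\'ebrique (2023), arXiv:2112.06995.

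\bibitem[BGH]{BGH} B. Bastian, T. W. Grimm and D. van de Heisteeg, Engineering small flux superpotentials and mass hierarchies, arXiv:2108.11962.

\bibitem[Be]{Be} V. Beresnevich, Rational points near manifolds and metric Diophantine approximation, Ann. of Math. 175 (2012), 187--235.

\bibitem[BBG]{BBG} V. Beresnevich, V. Bernik and F. G\"otze, The distribution of close conjugate algebraic numbers, Compos. Math. 146 (2010), 1165--1179.

\bibitem[BY]{BY} V. Beresnevich and L. Yang, Khintchine's theorem and Diophantine approximation on manifolds, Acta Math. 231 (2023), 1--30.

\bibitem[BM]{BM} E. Bierstone and P. Milman, Semianalytic and subanalytic sets, Publ. Math. IH\'ES 67 (1988), 5--42.

\bibitem[BP]{BP} R. Bousso and J. Polchinski, Quantization of four-form fluxes and dynamical neutralization of the cosmological constant, JHEP 06 (2000), 006.

\bibitem[BHLV]{BHLV} A. P. Braun, A. Hebecker, C. L\"udeling and R. Valandro, Fixing D7 brane positions by F-theory fluxes, Nuclear Phys. B 815 (2009), 256--287.

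\bibitem[Ca]{Ca} J. W. S. Cassels, {\it An introduction to the geometry of numbers}, Springer, Berlin, 1959.

\bibitem[CK]{CK} D. Cox and S. Katz, {\it Mirror symmetry and algebraic geometry}, Amer. Math. Soc., Providence, 1999.

\bibitem[De]{De} P. Deligne, Un th\'eor\`eme de finitude pour la monodromie, in {\it Discrete groups in geometry and analysis}, Progr. Math. 67, Birkh\"auser, Boston, 1987, 1--19.

\bibitem[DKMM]{DKMM} M. Demirtas, M. Kim, L. McAllister and J. Moritz, Vacua with small flux superpotential, Phys. Rev. Lett. 124 (2020), 211603.

\bibitem[DD]{DD} F. Denef and M. R. Douglas, Distributions of flux vacua, JHEP 05 (2004), 072.

\bibitem[DGKT]{DGKT} O. DeWolfe, A. Giryavets, S. Kachru and W. Taylor, Enumerating flux vacua with enhanced symmetries, JHEP 02 (2005), 037.

\bibitem[DSZ]{DSZ} M. R. Douglas, B. Shiffman and S. Zelditch, Critical points and supersymmetric vacua, III: String/M models, Comm. Math. Phys. 265 (2006), 617--671.

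\bibitem[EKS]{EKS} J. Ebelt, S. Krippendorf and A. Schachner, \texttt{W0\_sample = np.random.normal(0,1)}?, arXiv:2307.15749.

\bibitem[EMM]{EMM} A. Eskin, G. Margulis and S. Mozes, Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture, Ann. of Math. 147 (1998), 93--141.

\bibitem[FHSV]{FHSV} S. Ferrara, J. Harvey, A. Strominger and C. Vafa, Second-quantized mirror symmetry, Phys. Lett. B 361 (1995), 59--65.

\bibitem[GG]{GG} A. Garbagnati and B. van Geemen, The Picard--Fuchs equation of a family of Calabi--Yau threefolds without maximal unipotent monodromy, Int. Math. Res. Not. (2010), 3134--3143.

\bibitem[Gr]{Gr} T. W. Grimm, The cost of small numbers: naturalness, arithmetic, and tame geometry, arXiv:2612.15655.

\bibitem[HSW]{HSW} J. Hickman, R. Srivastava and J. Wright, Counting rational points near manifolds: a refined estimate, a conjecture and a variant, arXiv:2512.23204.

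\bibitem[Hu]{Hu} J.-J. Huang, The density of rational points near hypersurfaces, Duke Math. J. 169 (2020), 2045--2077.

\bibitem[KKLT]{KKLT} S. Kachru, R. Kallosh, A. Linde and S. P. Trivedi, De Sitter vacua in string theory, Phys. Rev. D 68 (2003), 046005.

\bibitem[KM]{KM} D. Kleinbock and G. Margulis, Flows on homogeneous spaces and Diophantine approximation on manifolds, Ann. of Math. 148 (1998), 339--360.

\bibitem[Lu]{Lu} D. Luna, Adh\'erences d'orbite et invariants, Invent. Math. 29 (1975), 231--238.

\bibitem[Mu]{Mu} F. Munkelt, On the number of rational points close to a compact manifold under a less restrictive curvature condition, arXiv:2205.06183.

\bibitem[Ro]{Ro} J. C. Rohde, Maximal automorphisms of Calabi--Yau manifolds versus maximally unipotent monodromy, Manuscripta Math. 131 (2010), 459--474.

\bibitem[SY]{SY} D. Schindler and S. Yamagishi, Density of rational points near/on compact manifolds with certain curvature conditions, Adv. Math. 403 (2022), 108358.

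\bibitem[Sr]{Sr} R. Srivastava, Counting rational points in non-isotropic neighborhoods of manifolds, Adv. Math. 478 (2025), 110394.

\bibitem[Vo]{Vo} C. Voisin, {\it Hodge theory and complex algebraic geometry II}, Cambridge Univ. Press, Cambridge, 2003.

\end{thebibliography}
\end{document}
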